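\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Tolerance complexes of Leray complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
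\maketitle

\begin{abstract}
The $t$-tolerance complex $\T_t(K)$ of a simplicial complex $K$ consists of the sets that become faces of $K$ once at most $t$ elements are deleted. Kim and Lew bounded its Leray number when $K$ is $d$-collapsible. They conjectured that it is smaller than the Erd\H{o}s--Gallai number $\eta(d+1,t+1)$ whenever $K$ is $d$-Leray.

We prove this conjecture for $t=1$ and every $d$. For all $d\ge2$ and $t\ge1$, we determine the largest Leray number of $\T_t(K)$ over all $d$-Leray complexes $K$ within a factor of $3$. We determine it asymptotically when $t/d\to0$ and when $t/d\to\infty$. Thus the conjecture always holds up to a factor of $3$, and it holds asymptotically in both of these ranges.
\end{abstract}

\section{Introduction}

Let $K$ be a simplicial complex on a finite set $V$, and take homology with coefficients in a fixed field $\F$. The complex $K$ is \emph{$d$-Leray} if $\tilde H_i(K[W])=0$ for all $i\ge d$ and all $W\subset V$. The least such $d$ is the \emph{Leray number} $L(K)$. Wegner \cite{Weg} showed that nerves of finite families of convex sets in $\mathbb R^d$ are $d$-collapsible, and that $d$-collapsible complexes are $d$-Leray. Many Helly-type theorems depend only on the last property.

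For $t\ge0$, the \emph{$t$-tolerance complex} of $K$ is
\[
\T_t(K)=\{\sigma\subset V:\ \sigma\sm T\in K\text{ for some $T$ with }|T|\le t\}.
\]
When $K$ is a nerve, its faces are the subfamilies that have a \emph{point in common with tolerance $t$}, that is, a common point after at most $t$ members are discarded.

A hypergraph without isolated vertices is \emph{$s$-critical} if its covering number is $s$ and drops whenever an edge is removed. The \emph{Erd\H{o}s--Gallai number} $\eta(r,s)$ is the largest number of vertices of an $r$-uniform $s$-critical hypergraph. Erd\H{o}s and Gallai \cite{EG} found that $\eta(2,s)=2s$ and $\eta(r,2)=\lfloor (r+2)^2/4\rfloor$. In general the exact value is unknown. Montejano and Oliveros \cite{MO} proved that if the missing faces of $K$ have at most $d+1$ elements, then those of $\T_t(K)$ have at most $\eta(d+1,t+1)$ elements. Kim and Lew proposed a homological version of this theorem.

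\begin{conjecture}[Kim and Lew \cite{KL}]\label{conj}
If $K$ is $d$-Leray, then $L(\T_t(K))\le\eta(d+1,t+1)-1$.
\end{conjecture}

The main theorem of \cite{KL} states that $L(\T_t(K))\le h(t,d)$ when $K$ is \emph{$d$-collapsible}. Here $h(0,d)=d$ and
\[
h(t,d)=d+\sum_{s=1}^{\min\{t,d\}}\binom ds\bigl(h(t-s,d)+1\bigr).
\]
Since $1$-Leray complexes are $1$-collapsible and $h(t,1)=2t+1$, this settles the case $d=1$. For $d\ge2$, however, $h(t,d)\ge d^{t+1}$ is exponential in $t$, while the conjectured bound is polynomial. Kim and Lew also obtained the conjectured bound for $2$-collapsible complexes when $t=1$.

Selvaraja \cite{Sel} recently recast the conjecture as a regularity bound for squarefree symbolic powers. That paper proves it for several classes, including flag complexes with $t\le3$, and records that the case $t=1$, $d=3$ is open even for collapsible complexes. We know of no earlier bound in terms of $d$ and $t$ alone that applies to all $d$-Leray complexes with $d\ge2$.

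Our bounds involve the function
\[
g(d,t)=\max_{0\le k\le d}\ (d+1-k)\binom{t+k}{t}.
\]
It comes from a construction of critical hypergraphs due to Gy\'arf\'as, Lehel and Tuza \cite{GLT,Tuz} (see also \cite{IKLLS}), and it satisfies $g(d,t)\le\eta(d+1,t+1)-1$ for $t\ge1$. The main result of this paper is the following.

\begin{theorem}\label{thm:main}
Let $K$ be a $d$-Leray complex, and let $t\ge1$.
\begin{enumerate}
\item[(i)] We have $L(\T_t(K))\le L(\T_{t-1}(K))+g(d,t)$. Consequently,
\[
L(\T_t(K))\le d+\sum_{j=1}^t g(d,j).
\]
\item[(ii)] If $d\ge2$, then
\[
L(\T_t(K))\le\binom{d+t+1}{d}+\binom{d+t-1}{d-1}+2t-2 .
\]
\end{enumerate}
\end{theorem}

Part (i) is the better bound when $d$ is large, and part (ii) when $t$ is large. Together they are close to optimal for all parameters. Let $\lambda(d,t)$ be the maximum of $L(\T_t(K))$ over all $d$-Leray complexes $K$.

\begin{corollary}\label{cor:main}
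For all $d\ge2$ and $t\ge1$,
\[
g(d,t)\le\lambda(d,t)<3\,g(d,t)
\quad\text{and}\quad
\frac{\lambda(d,t)}{g(d,t)}\le1+4\min\left\{\frac{t+1}{d},\frac{d}{t+1}\right\}.
\]
The lower bound holds already for $d$-collapsible complexes.
\end{corollary}

For example, $\lambda(d,t)\sim t^d/d!$ for fixed $d\ge2$, and $\lambda(d,2)\sim\frac{2}{27}d^3$. For $t=1$ we prove Conjecture~\ref{conj} exactly.

\begin{theorem}\label{thm:t1}
If $K$ is $d$-Leray, then $L(\T_1(K))\le\lfloor (d+3)^2/4\rfloor-1$. This bound is attained for every $d$.
\end{theorem}

The exact form of Conjecture~\ref{conj} remains open when $d,t\ge2$. We do not address the analogous conjecture of \cite{KL} on the collapsibility of $\T_t(K)$.

The proofs of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:t1} refine the bound of Kalai and Meshulam \cite{KM06} on the Leray number of an intersection. We regard an intersection of links as a tensor product, as in Herzog's proof \cite{Her} of that bound. We then pass each factor through an object with smaller Leray number. The proof of Theorem~\ref{thm:main}(ii) uses set-pair systems, in the tradition of \cite{GLT,Tuz}. It also yields a new upper bound on $\eta(r,s)$ (Proposition~\ref{prop:eta}).

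\subsection{Organization}
Section~\ref{sec:background} collects the known results that we use, and Section~\ref{sec:prelim} develops the homological tools. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:sharp} contains the extremal examples and the proofs of Theorem~\ref{thm:t1} and Corollary~\ref{cor:main}. Section~\ref{sec:colorful} gives an application to the colorful Helly theorem.

\section{Background}\label{sec:background}

\subsection{Simplicial complexes}
Elements of $V$ need not be faces of $K$. We write $K[W]=\{\sigma\in K:\sigma\subset W\}$ and $\lk(K,\sigma)=\{\rho\subset V\sm\sigma:\rho\cup\sigma\in K\}$. A \emph{missing face} is an inclusion-minimal non-face. We abbreviate $X\cup\{v\}$ and $X\sm\{v\}$ to $X+v$ and $X-v$.

Links and induced subcomplexes of a $d$-Leray complex are $d$-Leray (see \cite{KM06}), and its missing faces have at most $d+1$ elements. Note also that $\T_t(K)[W]=\T_t(K[W])$. A complex is \emph{$d$-collapsible} if it can be emptied by repeatedly choosing a face of size at most $d$ that lies in a unique maximal face, and removing all faces that contain it.

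Leray numbers do not change under field extensions, so we assume that $\F$ is infinite.

\subsection{Free resolutions}
Let $S=\F[x_v:v\in V]$, and let $\F[K]=S/I_K$ be the Stanley--Reisner ring of $K$. By Hochster's formula \cite{Hoc}, the $i$-th term of the minimal multigraded free resolution of $\F[K]$ is a sum of modules $S(-B)$ with $B\subset V$. The multiplicity of $S(-B)$ is $\dim\tilde H_{|B|-i-1}(K[B])$. We use this in the following form.

\begin{lemma}\label{lem:res}
If $K$ is $d$-Leray, then $\F[K]$ has a finite multigraded free resolution $\mathbf G$ with $\mathbf G_0=S$, in which every summand $S(-B)$ of $\mathbf G_i$, $i\ge1$, satisfies $B\notin K$ and $|B|\le d+i$.
\end{lemma}

\subsection{Set pairs}
A sequence of pairs of finite sets $(Y_1,C_1),\dots,(Y_m,C_m)$ is \emph{skew} if $Y_i\cap C_i=\varnothing$ for all $i$, and $Y_i\cap C_j\ne\varnothing$ for all $i<j$.

\begin{theorem}[Frankl \cite{Fra}]\label{thm:skew}
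A skew sequence with $|Y_i|\le k$ and $|C_i|\le s$ for all $i$ has at most $\binom{k+s}{k}$ terms.
\end{theorem}

\section{Some homological preliminaries}\label{sec:prelim}

\subsection{Leray numbers of diagrams}
A \emph{diagram} on $V$ is a covariant functor from the poset $(2^V,\subset)$ to bounded cochain complexes of $\F$-vector spaces. Tensor products and cohomology are taken objectwise. Morphisms are taken in the derived category, so objectwise quasi-isomorphisms are invertible.

Let $\cC\subset2^V$ be a difference of two down-closed families. We write $\ind{\cC}$ for the diagram that equals $\F$ (in degree $0$) on $\cC$ and $0$ elsewhere, with identity maps between members of $\cC$. Thus $\ind{\cC}\otimes\ind{\cC'}=\ind{\cC\cap\cC'}$. We put $W^\uparrow=\{\sigma:W\subset\sigma\}$.

For a diagram $F$ and sets $\sigma\subset\pi$, let $\Tot_{\sigma,\pi}F$ be the total complex of the cube $(F(\rho))_{\sigma\subset\rho\subset\pi}$, in which the degrees of $F(\rho)$ are raised by $|\rho\sm\sigma|$. Let $\Tot F=\Tot_{\varnothing,V}F$, and define
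\[
\ell(F)=\sup\{i:\ H^i(\Tot_{\sigma,\pi}F)\ne0\text{ for some }\sigma\subset\pi\subset V\}.
\]
For a complex $K$, the complex $\Tot_{\sigma,\pi}\ind K$ is the augmented cochain complex of $\lk(K,\sigma)[\pi\sm\sigma]$, with degrees raised by one. Hence $\ell\ind K=L(K)$. One checks directly that $\ell\ind{W^\uparrow}=|W|$, and that $\Tot\ind{W^\uparrow}$ is acyclic unless $W=V$.

Write $\fib(f)$ for the mapping cone of a chain map $f$, with degrees raised by one. For $v\in\pi\sm\sigma$, the complex $\Tot_{\sigma,\pi}F$ is $\fib(\Tot_{\sigma,\pi-v}F\to\Tot_{\sigma+v,\pi}F)$. For composable maps $f$ and $f'$ there is an exact sequence
\begin{equation}\label{eq:fib}
\cdots\to H^{i-1}(\fib f')\to H^i(\fib f)\to H^i(\fib f'f)\to H^i(\fib f')\to\cdots
\end{equation}

\begin{lemma}\label{lem:basic}
Let $F$ and $G$ be diagrams on $V$.
\begin{enumerate}
\item[(a)] If $F$ has a finite filtration with quotients $F_j$, then $\ell(F)\le\max_j\ell(F_j)$.
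\item[(b)] If an isomorphism $F\to F$ factors through $G$, then $\ell(F)\le\ell(G)$.
\item[(c)] Merging a non-empty set $Q\subset V$ into one element does not increase $\ell$. Here merging means restricting $F$ to the sets that contain $Q$ or avoid $Q$.
\item[(d)] $\ell(F\otimes G)\le\ell(F)+\ell(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold because $\Tot_{\sigma,\pi}$ is exact and preserves quasi-isomorphisms.

For (c) we may assume that $Q=\{u,v\}$. A cube of the merged diagram in which $Q$ is not a direction is a cube of $F$. If $Q$ is a direction, the total complex is $\fib(f'f)$, where $f$ adds $u$ and $f'$ adds $v$. Both $\fib f$ and $\fib f'$ are total complexes of cubes of $F$, so \eqref{eq:fib} applies.

For (d), the external tensor product of $F$ and $G$ on $V\sqcup V$ has $\ell=\ell(F)+\ell(G)$, by the K\"unneth formula. Merging the two copies of each element gives $F\otimes G$.
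\end{proof}

\subsection{Links of the boundary of a simplex}
Let $X$ be a complex on $V$, let $\varnothing\ne A\subset V$, and let $U=V\sm A$. For $v\in A$ put
\[
\cB_v(X,A)=\{\sigma\subset U:\ A\cup\sigma\notin X,\ (A-v)\cup\sigma\in X\},
\qquad
\cB(X,A)=\bigcap_{v\in A}\cB_v(X,A).
\]

\begin{lemma}\label{lem:boundary}
There is a diagram $N$ on $U$ with $\ell(N)\le L(X)-|A|+1$, and for each $v\in A$ there are morphisms
\[
\ind{\cB_v(X,A)}\to N\to\ind{\cB(X,A)}
\]
whose composite is non-zero at every $\sigma\in\cB(X,A)$.
\end{lemma}

\begin{proof}
Let $N(\sigma)$ be the augmented cochain complex of $X_\sigma=\{D\subset A:D\cup\sigma\in X\}$, graded so that $D$ has degree $|D|-|A|+1$. The maps of $N$ are restrictions of cochains. The complex $\Tot_{\sigma,\pi}N$ is $\Tot_{\sigma,\pi\cup A}\ind X$ with degrees lowered by $|A|-1$. This gives the bound on $\ell(N)$.

The group $H^i(N(\sigma))$ vanishes for $i>0$. For $i=0$ it is non-zero exactly when $X_\sigma$ is the boundary of the simplex $A$. Hence $H^0(N)\cong\ind{\cB(X,A)}$, and truncation gives a morphism $N\to H^0(N)$.

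For $\sigma\in\cB_v(X,A)$, the cochain dual to the face $A-v$ is a cocycle of degree $0$. These cocycles are compatible with restriction, so they define a morphism $\ind{\cB_v(X,A)}\to N$. For $\sigma\in\cB(X,A)$, the cocycle generates $H^0(N(\sigma))$.
\end{proof}

\begin{corollary}\label{cor:boundary}
If $K$ is $d$-Leray and $|A|=a\ge1$, then $\ell\ind{\cB(K,A)}\le a(d+1-a)$.
\end{corollary}

\begin{proof}
Tensor the morphisms of Lemma~\ref{lem:boundary} over all $v\in A$. This gives
\[
\ind{\cB(K,A)}\to N^{\otimes a}\to\ind{\cB(K,A)},
\]
and the composite is an isomorphism. Now use Lemma~\ref{lem:basic}(b) and (d).
\end{proof}

\subsection{Two decompositions of the tolerance complex}
Let $t\ge1$. For a non-empty family $\cA$ of $t$-subsets of $V$, with union $A$, put
\[
\cP_\cA=\{\sigma\subset V\sm A:\ A\cup\sigma\notin\T_{t-1}(K),\ (A\sm T)\cup\sigma\in K\text{ for all }T\in\cA\}.
\]

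\begin{lemma}\label{lem:cech}
Either $L(\T_t(K))\le L(\T_{t-1}(K))$, or there is a family $\cA$ as above with
\[
L(\T_t(K))\le|A|+|\cA|-1+\ell\ind{\cP_\cA}.
\]
\end{lemma}

\begin{proof}
Let $\cC_\cA=\{\rho\notin\T_{t-1}(K):\rho\sm T\in K\text{ for all }T\in\cA\}$. Consider the Mayer--Vietoris complex
\[
0\to\ind{\T_t(K)\sm\T_{t-1}(K)}\to\bigoplus_{|\cA|=1}\ind{\cC_\cA}\to\bigoplus_{|\cA|=2}\ind{\cC_\cA}\to\cdots
\]
It is exact, because at each $\rho$ it is either zero or the augmented cochain complex of a non-empty simplex. By Lemma~\ref{lem:basic}(a), $L(\T_t(K))$ is at most the maximum of $L(\T_{t-1}(K))$ and the numbers $\ell\ind{\cC_\cA}+|\cA|-1$.

Every $\rho\in\cC_\cA$ contains each $T\in\cA$, since otherwise $\rho\in\T_{t-1}(K)$. So $\cC_\cA=\{A\cup\sigma:\sigma\in\cP_\cA\}$, and $\ell\ind{\cC_\cA}=|A|+\ell\ind{\cP_\cA}$ by the K\"unneth formula.
\end{proof}

The second decomposition is an analogue of Takayama's formula \cite{Tak} for the local cohomology of a monomial ideal. For $A\subset V$, let
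\[
K^A=\{\sigma\subset V:\ (A\sm T)\cup\sigma\in K\text{ for some }T\subset A\text{ with }|T|\le t\}.
\]

\begin{lemma}\label{lem:takayama}
If $H^n(\Tot\ind{\T_t(K)})\ne0$, then $H^{n-|A|}(\Tot\ind{K^A})\ne0$ for some $A\subset V$.
\end{lemma}

\begin{proof}
Consider the vectors $x\in\{0,1,2\}^V$ for which there is $T\subset x^{-1}(1)$ with $|T|\le t$ and $\operatorname{supp}(x)\sm T\in K$. They form a down-closed set, whose indicator is a functor on $\{0,1,2\}^V$.

Choosing one of the arrows $0\to1$, $0\to2$, $1\to2$ in each coordinate restricts this functor to a diagram on $V$. If we choose $0\to1$ everywhere, we get $\ind{\T_t(K)}$. If we choose $1\to2$ on $A$ and $0\to2$ elsewhere, we get $\ind{K^A}$.

By \eqref{eq:fib}, an arrow $0\to1$ can be replaced so that the total complex keeps non-zero cohomology: either by $0\to2$, in the same degree, or by $1\to2$, in one degree lower. Do this in each coordinate in turn.
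\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:one}

Fix a $d$-Leray complex $K$ and a non-empty family $\cA$ of $t$-subsets of $V$, with union $A$. Let $U=V\sm A$. For a $t$-set $T\subset A$, let $\cL_T=\{\sigma\subset U:(A\sm T)\cup\sigma\in K\}$. Put
\[
\cL=\bigcap_{T\in\cA}\cL_T,\qquad
\Omega=\{\sigma\subset U:A\cup\sigma\notin\T_{t-1}(K)\}.
\]
Then $\cP_\cA=\cL\cap\Omega$. Each $\cL_T$ is $d$-Leray. We will show that, as a factor of $\cL\cap\Omega$, it costs only $d-k_T$, where the numbers $k_T$ are defined as follows.

Let $R_k$ be the space of forms of degree $k$ in $t+1$ variables, so that $\dim R_k=\binom{t+k}{t}$. Choose linear forms $z_v\in R_1$, $v\in A$, such that any $t+1$ or fewer of them are independent. For a $t$-set $T\subset A$, let $p_T\in\mathbb P^t$ be the common zero of the forms $z_v$, $v\in T$. These points are distinct, and we fix a representative vector for each. For $T\in\cA$, let $k_T$ be the least degree of a form $f_T$ that vanishes at $p_{T'}$ for all $T'\in\cA\sm\{T\}$, but not at $p_T$.

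The next lemma is a polynomial version of the weighted Bollob\'as inequality of Scott and Wilmer \cite{SW}, and the proof follows their method.

\begin{lemma}\label{lem:lym}
$\sum_{T\in\cA}\binom{t+k_T}{t}^{-1}\le1$.
\end{lemma}

\begin{proof}
We first show that every subspace $W\subset R_{k-1}$ satisfies
\begin{equation}\label{eq:lym}
\frac{\dim R_1W}{\dim R_k}\ge\frac{\dim W}{\dim R_{k-1}}.
\end{equation}
By passing to leading monomials, we may assume that $W$ is spanned by monomials. For each monomial $\mu\in W$ and each variable $y$, let $\mu$ send to $\mu y$ a weight equal to the exponent of $y$ in $\mu y$. Each $\mu$ sends $k+t$ in total, and each monomial of degree $k$ receives at most $k$. Since $\dim R_k/\dim R_{k-1}=(k+t)/k$, this proves \eqref{eq:lym}.

Now let $W_k$ be the degree $k$ part of the ideal generated by all the forms $f_T$. The forms in $R_1W_{k-1}$ vanish at every $p_T$ with $k_T=k$. Hence the forms $f_T$ of degree $k$ are independent modulo $R_1W_{k-1}$. By \eqref{eq:lym} and induction on $k$,
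\[
1\ge\frac{\dim W_k}{\dim R_k}\ge\sum_{T:\,k_T\le k}\frac1{\dim R_{k_T}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:factor}
For each $T\in\cA$ there is a diagram $N_T$ on $U$ with $\ell(N_T)\le d-k_T$ and with the following property. After restriction to the poset $\Omega$, there are morphisms
\[
\ind{\cL_T}\to N_T\to\ind{\cL}
\]
whose composite is non-zero at every $\sigma\in\cP_\cA$.
\end{proposition}

\begin{proof}
Let $k=k_T$. If $k=0$, then $\cA=\{T\}$ and we take $N_T=\ind{\cL_T}$. Suppose that $k\ge1$. By the minimality of $k$, there are scalars $c_{T'}$, with $c_T\ne0$, such that
\begin{equation}\label{eq:relation}
\sum_{T'\in\cA}c_{T'}f(p_{T'})=0\qquad\text{for all }f\in R_{k-1}.
\end{equation}

\emph{Step 1: a complex of sheaves.}
Let $\mathbf G$ be the resolution of Lemma~\ref{lem:res}. For $\sigma\subset U$, let $\mathbf G(\sigma)$ be the part of $\mathbf G$ whose multidegree in the variables of $U$ is the indicator vector of $\sigma$. It is a free resolution, over $\F[x_v:v\in A]$, of the Stanley--Reisner ring of $K_\sigma=\{D\subset A:D\cup\sigma\in K\}$. (This ring is zero if $\sigma\notin K$.) Multiplication by the variables of $U$ makes $\mathbf G(\sigma)$ functorial in $\sigma$.

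Substitute $z_v$ for $x_v$ and sheafify. We obtain a complex $\mathcal G(\sigma)$ of sheaves on $\mathbb P^t$. A summand $S(-B)$ of $\mathbf G_i$ contributes $\cO(-|B\cap A|)$ in degree $-i$ if $B\cap U\subset\sigma$, and contributes nothing otherwise.

We claim that for $\sigma\in\Omega$, the complex $\mathcal G(\sigma)$ resolves the structure sheaf of the reduced finite set
\[
Z(\sigma)=\{p_{T'}:\ T'\subset A,\ |T'|=t,\ \sigma\in\cL_{T'}\}.
\]
Let $p$ be a closed point, and let $T_0=\{v\in A:z_v(p)=0\}$. Then $|T_0|\le t$. Near $p$, the forms $z_v$ with $v\notin T_0$ are units, and those with $v\in T_0$ are part of an affine coordinate system.

Rescale the basis elements of $\mathcal G(\sigma)$ by products of these units. This shows that its stalk at $p$ is obtained from $\mathbf G(\sigma)$ in two steps: set $x_v=1$ for $v\notin T_0$, and apply the flat base change $\F[x_v:v\in T_0]\to\cO_p$. Both steps are exact on multigraded modules. So the stalk resolves
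\[
\cO_p\Big/\Bigl(\prod_{v\in D}z_v:\ D\subset T_0,\ (A\sm T_0)\cup D\notin K_\sigma\Bigr).
\]
Since $\sigma\in\Omega$, no face of $K_\sigma$ has more than $|A|-t$ elements. Hence this quotient is the residue field if $|T_0|=t$ and $A\sm T_0\in K_\sigma$, and is zero otherwise. This proves the claim.

\emph{Step 2: the diagram $N_T$.}
For $\sigma\subset U$, let $C(\sigma)$ be the total \v Cech complex of $\mathcal G(\sigma)\otimes\cO(k-1)$ for the standard affine cover. Let $C_0(\sigma)\subset C(\sigma)$ be the subcomplex formed by the global sections of the terms. Define $N_T=C/C_0$.

The sheaf $\cO(m)$ on $\mathbb P^t$ has no cohomology in positive degrees, except in degree $t$ when $m\le-t-1$. Filter $N_T$ by the homological degree $i$ in $\mathbf G$. Up to quasi-isomorphism, the quotients are sums of diagrams $\ind{(B\cap U)^\uparrow}$ placed in degree $t-i$, where $S(-B)$ is a summand of $\mathbf G_i$ with $|B\cap A|\ge k+t$. For such a summand,
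\[
|B\cap U|+t-i\le d-|B\cap A|+t\le d-k.
\]
By Lemma~\ref{lem:basic}(a), $\ell(N_T)\le d-k$.

\emph{Step 3: the morphisms.}
Restrict all diagrams to $\Omega$. By Step~1, evaluation at the points $p_{T'}$ gives an isomorphism $C\cong\bigoplus_{T'}\ind{\cL_{T'}}$, where $T'$ runs over all $t$-subsets of $A$. The summand $T'=T$ gives the first morphism $\ind{\cL_T}\to C\to N_T$.

The complex $C_0$ lies in non-positive degrees, and its term in degree $0$ is $R_{k-1}$. By the long exact sequence, $H^j(N_T)=0$ for $j>0$, and $H^0(N_T)$ is the cokernel of the evaluation map $R_{k-1}\to\bigoplus_{T'}\ind{\cL_{T'}}$.

The family $\cL$ is down-closed and lies in $\cL_{T'}$ for each $T'\in\cA$. So the formula $(a_{T'})\mapsto\sum_{T'\in\cA}c_{T'}a_{T'}$ defines a map $\bigoplus_{T'}\ind{\cL_{T'}}\to\ind\cL$. By \eqref{eq:relation}, it factors through $H^0(N_T)$. This gives the second morphism $N_T\to H^0(N_T)\to\ind\cL$. On $\cP_\cA$, the composite is multiplication by $c_T$.
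\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $X=\T_{t-1}(K)$ and fix $v\in A$. Write $\cB_v=\cB_v(X,A)$ and $\cB=\cB(X,A)$, and let $N$ be the diagram given by Lemma~\ref{lem:boundary}.

Suppose that $\sigma\in\cL$ and $w\in A$. Then $w$ lies in some $T\in\cA$, so $(A-w)\cup\sigma\in X$. It follows that $\cP_\cA=\cB_v\cap\cL=\cB\cap\cL$.

Both $\cB_v$ and $\cB$ are contained in the up-closed family $\Omega$. Hence a morphism defined over $\Omega$ becomes a morphism of diagrams on $U$ once it is tensored with $\ind{\cB_v}$ or $\ind\cB$ and extended by zero. Put $M=\bigotimes_{T\in\cA}N_T$. Proposition~\ref{prop:factor} and Lemma~\ref{lem:boundary} give
\[
\ind{\cP_\cA}=\ind{\cB_v}\otimes\bigotimes_{T\in\cA}\ind{\cL_T}
\to\ind{\cB_v}\otimes M\to N\otimes M\to\ind\cB\otimes M\to\ind\cB\otimes\ind\cL=\ind{\cP_\cA}.
\]
The composite is non-zero at every member of $\cP_\cA$, so it is an isomorphism. By Lemma~\ref{lem:basic}(b) and (d),
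\[
|A|+|\cA|-1+\ell\ind{\cP_\cA}\le L(X)+\sum_{T\in\cA}(d+1-k_T).
\]
For every $k\ge0$ we have $d+1-k\le g(d,t)\binom{t+k}{t}^{-1}$. So the last sum is at most $g(d,t)$, by Lemma~\ref{lem:lym}. Lemma~\ref{lem:cech} now gives $L(\T_t(K))\le L(X)+g(d,t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:two}

We turn a non-zero homology class into a sequence of covers, and then bound that sequence using Theorem~\ref{thm:skew}.

Fix $A\subset V$. For $\sigma\subset V$, a \emph{$\sigma$-edge} is a set $Y\subset A\sm\sigma$ with $Y\cup\sigma\notin K$. A \emph{$\sigma$-cover} is a set $T\subset A$ with $(A\sm T)\cup\sigma\in K$. Equivalently, $T$ meets every $\sigma$-edge. A $\sigma$-cover of the smallest size avoids $\sigma$.

A \emph{run} is a chain $\varnothing=\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_m=V$, together with sets $T_1,\dots,T_m$, such that for every $j$:
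\begin{itemize}
\item $T_j$ is a smallest $\sigma_{j-1}$-cover, and $|T_j|\le t$;
\item $T_j$ contains $Q_j:=A\cap(\sigma_j\sm\sigma_{j-1})$;
\item $T_j$ is not a $\sigma_j$-cover.
\end{itemize}
Note that $|A|=\sum_j|Q_j|$. An element of a smallest $\sigma$-cover is \emph{private} if it lies in no other smallest $\sigma$-cover. A run is \emph{careful} if each $T_j$ is chosen without private elements whenever such a choice exists.

\begin{lemma}\label{lem:run}
Let $K$ be $d$-Leray, and let $n\ge1$. Suppose that $\tilde H_{n-1}(\T_t(K))\ne0$. Then there are a set $A$, a careful run, and $\sigma_j$-edges $D_j$ disjoint from $T_j$, such that
\[
n+1\le\sum_{j=1}^m\bigl(d+1-|D_j|+|Q_j|\bigr).
\]
\end{lemma}

\begin{proof}
Take $A$ from Lemma~\ref{lem:takayama}. Put $G=\ind{2^V\sm K^A}$ and $G_\sigma=G\otimes\ind{\sigma^\uparrow}$. Since $V\ne\varnothing$, the complex $\Tot\ind{2^V}$ is acyclic. Hence $H^{h_0}(\Tot G_\varnothing)\ne0$ for $h_0=n+1-|A|$.

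Suppose that we have reached $\sigma=\sigma_{j-1}$ and $h=h_{j-1}$ with $H^h(\Tot G_\sigma)\ne0$. If there is no $\sigma$-cover of size at most $t$, then $G_\sigma=\ind{\sigma^\uparrow}$. This forces $\sigma=V$ and $h=|V|$, and we stop.

Otherwise choose a smallest $\sigma$-cover $T=T_j$, without private elements if possible. Let $J=\ind{\{\rho:(A\sm T)\cup\rho\notin K\}}$. Then $G_\sigma=G_\sigma\otimes J$.

By Lemma~\ref{lem:res}, the ideal $I_K$ has a free resolution whose summands $S(-B)$ in homological degree $i\ge0$ satisfy $B\notin K$ and $|B|\le d+1+i$. Take its components in the squarefree multidegrees $(A\sm T)\cup\rho$. This resolves $J$ by sums of the diagrams $\ind{(B\sm(A\sm T))^\uparrow}$, placed in degree $-i$. Tensor this resolution with $G_\sigma$ and filter by $i$. We find a summand $S(-B)$, in some homological degree $i$, such that
\[
H^{h+i}(\Tot G_{\sigma_j})\ne0,\qquad\text{where }\sigma_j=\sigma\cup\bigl(B\sm(A\sm T)\bigr).
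\]
Put $h_j=h+i$ and $D_j=(B\cap A)\sm(T\cup\sigma)$. Then $Q_j\subset T$, and $D_j$ is a $\sigma_j$-edge disjoint from $T$. In particular, $T$ is not a $\sigma_j$-cover, so $\sigma_j\ne\sigma$. Moreover,
\[
|\sigma_j\sm\sigma_{j-1}|-(h_j-h_{j-1})\le|B|-|D_j|-i\le d+1-|D_j|.
\]
The process ends with $\sigma_m=V$ and $h_m=|V|$. Summing over $j$ gives $h_0\le\sum_j(d+1-|D_j|)$. Finally, add $|A|=\sum_j|Q_j|$ to both sides.
\end{proof}

\subsection{Blocks of set pairs}
Here we assume only that $d\ge1$ and that the missing faces of $K$ have at most $d+1$ elements. Then every minimal $\sigma$-edge has at most $d+1$ elements.

Fix a run. A \emph{$k$-block} for step $j$ is a skew sequence of pairs $(Y,C)$ such that
\begin{itemize}
\item $|Y|\le k$ and $Y$ contains a $\sigma_j$-edge;
\item $C$ meets every $\sigma_{j-1}$-edge of size at most $k$.
\end{itemize}
The sets $Y$ and $C$ may contain auxiliary elements from outside $V$. If $Y$ is a $\sigma_i$-edge and $i<j$, then $Y\sm\sigma_{j-1}$ is a $\sigma_{j-1}$-edge. Therefore, \emph{if $k$-blocks for distinct steps are concatenated in order, the result is skew.}

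Consider a step $j<m$, and write $\sigma=\sigma_{j-1}$, $T=T_j$, $Q=Q_j$ and $q=|Q|$. Let $\cE$ be the family of $\sigma$-edges that avoid $T\sm Q$. Every $E\in\cE$ meets $Q$, and $E\sm Q$ is a $\sigma_j$-edge. The set $E\sm Q$ is non-empty, because a $\sigma_j$-cover exists.

Let $\tau_k$ be the covering number of $\cE_k=\{E\in\cE:|E|\le k\}$. Then $\tau_1=0$. Also $\tau_{d+1}=q$, because $T$ is a smallest $\sigma$-cover. So the numbers $b_{j,k}=\tau_{k+1}-\tau_k$ satisfy
\begin{equation}\label{eq:telescope}
|Q_j|=\sum_{k=1}^d b_{j,k}.
\end{equation}

\begin{lemma}\label{lem:blocks}
For $j<m$ and $1\le k\le d$, step $j$ has a $k$-block of length $b_{j,k}$ in which $|C|\le t-1$ for all pairs.
\end{lemma}

\begin{proof}
Start with a smallest cover $W$ of $\cE_k$. A \emph{move} picks $E\in\cE_{k+1}$ with $(E\sm Q)\cap W=\varnothing$, records the pair $(E\sm Q,(T\sm Q)\cup W)$, and adds one element of $E\sm Q$ to $W$. A move is possible whenever $|W\sm Q|<\tau_{k+1}$. So we can make $\tau_{k+1}-\tau_k$ moves. The recorded pairs form a $k$-block, and $|W|\le q-1$ at the start of each move.
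\end{proof}

When $K$ is $d$-Leray, the $d$-block can nearly always be made one pair longer.

\begin{lemma}\label{lem:extra}
Let $K$ be $d$-Leray with $d\ge2$, and let the run be careful. With at most $t$ exceptions, every step $j<m$ with $Q_j\ne\varnothing$ has a $d$-block of length $b_{j,d}+1$ in which $|C|\le t$ for all pairs.
\end{lemma}

\begin{proof}
Let $W_0$ be the smallest cover of $\cE_d$ used in the proof of Lemma~\ref{lem:blocks}.

If $W_0$ meets $Q$, then one more move is possible, and $|W|=q$ at its start. If $W_0$ is non-empty and avoids $Q$, take any $E\in\cE_d$ and put the pair $(E\sm Q,T)$ at the front of the block. All later sets $C$ contain $W_0$, so they meet $E\sm Q$.

We may therefore assume that $W_0=\varnothing$. Then $b_{j,d}=q$, and $T\sm Q$ meets all $\sigma$-edges of size at most $d$. Let $\cY$ be the family of minimal sets among $\{E\sm Q:E\in\cE\}$. Its members have at most $d$ elements, and its covering number is at least $q$. We obtain $q+1$ pairs in each of the following cases.
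\begin{itemize}
\item The covering number of $\cY$ exceeds $q$. Then we make $q+1$ moves.
\item Two members $Y_1,Y_2$ of $\cY$ share an element $y$. Choose $y_1\in Y_1\sm Y_2$, and record $(Y_1,T\sm Q)$ and $(Y_2,(T\sm Q)+y_1)$. Then make $q-1$ moves, starting from $W=\{y\}$.
\item Some $Y_2\in\cY$ has fewer than $d$ elements. Argue as in the previous case, with $Y_1=Y_2+y_1$ for an auxiliary element $y_1$.
\end{itemize}
In the remaining case, $\cY$ consists of $q$ pairwise disjoint $d$-sets.

Suppose that $q\ge2$, and take distinct $Y_1,Y_2\in\cY$. In the complex $\lk(K,\sigma)[Y_1\cup Y_2\cup Q]$, merge $Q$ into one element $w$. The missing faces of the resulting complex are exactly $Y_1+w$ and $Y_2+w$. So it is the union of a simplex and a cone over a $(2d-3)$-sphere in that simplex, and it has non-zero homology in dimension $2d-2\ge d$. This contradicts Lemma~\ref{lem:basic}(c).

Hence $Q=\{u\}$ and $\cY=\{Y\}$ with $|Y|=d$. The set $e=Y+u$ is a minimal $\sigma$-edge, and every $\sigma$-edge that avoids $T-u$ contains $e$. Therefore $T-u+y$ is a smallest $\sigma$-cover for every $y\in e$.

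\emph{Suppose that $u$ lies in another smallest $\sigma$-cover $T'$.} We claim that some minimal $\sigma$-edge $e'\ne e$ avoids $T'-u$. Assume not. Since $T'-u$ is not a cover, it avoids $e$, and $T'-u+y$ is a $\sigma$-cover for every $y\in e$.

Let $K'=\lk(K,\sigma)[A\sm\sigma]$. As $e\notin K'$, the family $\cB(K',e)$ is a simplicial complex. It contains both $A\sm(\sigma\cup e\cup T)$ and $A\sm(\sigma\cup e\cup T')$. By Corollary~\ref{cor:boundary} with $a=d+1$, it is $0$-Leray, so it is closed under unions. It follows that $T\cap T'$ is a $\sigma$-cover. This contradicts the minimality of $T$ and proves the claim.

The edge $e'$ contains $u$. It does not contain $e$, so it meets $T-u$. Thus $(e'-u,T')$, $(Y,T-u)$ is a $d$-block of length $2$, as required.

\emph{Suppose that $u$ is private.} These steps are the exceptions. Since the run is careful, every smallest $\sigma$-cover has a private element. The covers $T-u+y$, $y\in e$, all contain $T-u$, so the private element of $T-u+y$ is $y$. Every smallest cover meets $e$. Hence these $d+1$ sets are the only smallest $\sigma$-covers.

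The family of covers shrinks along the run, and it loses $T_j$ at step $j$. So for each $s\in\{1,\dots,t\}$, at most one step has exactly $d+1$ smallest covers, all of size $s$. This gives at most $t$ exceptions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $n=L(\T_t(K))$. We may assume that $n\ge1$ and, after passing to an induced subcomplex, that $\tilde H_{n-1}(\T_t(K))\ne0$. Apply Lemma~\ref{lem:run}. Let $n_k$ be the number of steps with $|D_j|\le k$, and let $b_k=\sum_{j<m}b_{j,k}$. By \eqref{eq:telescope} and the bound $|Q_m|\le t$,
\[
n+1\le\sum_{k=0}^{d}n_k+\sum_{k=1}^{d}b_k+t .
\]
If $|D_j|\le k$, then the single pair $(D_j,T_j)$ is a $k$-block. So Theorem~\ref{thm:skew} gives $n_k\le\binom{t+k}{k}$. By Lemma~\ref{lem:blocks}, it also gives $b_k\le\binom{t-1+k}{k}$. We use these bounds for $k<d$.

For $k=d$ we form a single skew sequence. For a step with $j<m$ and $Q_j\ne\varnothing$, use the block of Lemma~\ref{lem:extra}, or that of Lemma~\ref{lem:blocks} if the step is an exception. For any other step with $|D_j|\le d$, use the pair $(D_j,T_j)$. The sequence has at least $n_d+b_d-t$ terms, so $n_d+b_d\le\binom{t+d}{d}+t$. Altogether,
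\[
n+1\le\sum_{k=0}^{d}\binom{t+k}{k}+\sum_{k=1}^{d-1}\binom{t-1+k}{k}+2t
=\binom{d+t+1}{d}+\binom{d+t-1}{d-1}+2t-1 .\qedhere
\]
\end{proof}

\subsection{A bound on the Erd\H{o}s--Gallai numbers}
Tuza \cite{Tuz} proved that $\eta(r,s)<\binom{r+s-1}{r-1}+\binom{r+s-2}{r-1}$. Lemma~\ref{lem:blocks} allows us to replace the second term by a linear one.

\begin{proposition}\label{prop:eta}
For $r\ge2$ and $s\ge1$, we have $\eta(r,s)\le\binom{r+s-1}{r-1}+s-1$.
\end{proposition}

\begin{proof}
Let $K$ be the complex of independent sets of an $r$-uniform $s$-critical hypergraph on $V$. Put $A=V$, $d=r-1$ and $t=s$. We build a run in which every element outside $\sigma_j$ lies in a $\sigma_j$-cover of size $s$. For $\sigma_0=\varnothing$, this holds by criticality.

Suppose that $\sigma=\sigma_{j-1}\ne V$. For $u\notin\sigma$, let $\cC_u$ be the family of $\sigma$-covers of size $s$ that contain $u$. Choose $u$ with $\cC_u$ minimal under inclusion. Take $T_j\in\cC_u$, and put $Q_j=\{w\notin\sigma:\cC_w=\cC_u\}$ and $\sigma_j=\sigma\cup Q_j$. Each $w\notin\sigma_j$ lies in a member of $\cC_w\sm\cC_u$. That member avoids $Q_j$, so it is a $\sigma_j$-cover. The set $T_j$ is not a $\sigma_j$-cover, since otherwise $T_j\sm Q_j$ would be a cover of size less than $s$.

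By \eqref{eq:telescope}, Lemma~\ref{lem:blocks} and Theorem~\ref{thm:skew},
\[
|V|\le s+\sum_{k=1}^{r-1}\binom{s-1+k}{k}=\binom{r+s-1}{r-1}+s-1.\qedhere
\]
\end{proof}

Together with the lower bound of \cite{GLT}, this gives $\eta(r,s)\sim s^{r-1}/(r-1)!$ for every fixed $r\ge3$. K\'ezdy and Lehel \cite{KeLe} proved this for $r=3$. The asymptotic question goes back to Tuza; see \cite{IKLLS}, where the range $s\le r+1$, $r\to\infty$ is settled.

\section{Sharpness, and the case $t=1$}\label{sec:sharp}

The examples below are built from the critical hypergraphs of \cite{GLT,Tuz}. For $t=1$, sharp examples already appear in \cite{MO}.

\begin{proposition}\label{prop:lower}
Let $0\le k\le d$ and $t\ge1$. There is a $d$-collapsible complex $K$ such that $\T_t(K)$ is the boundary of a simplex with $t+k+(d+1-k)\binom{t+k}{t}$ vertices.
\end{proposition}

\begin{proof}
Let $|A|=t+k$. For each $k$-set $Y\subset A$, take a new set $U_Y$ of size $d+1-k$, with all these sets pairwise disjoint. Let $U=\bigcup_YU_Y$ and $V=A\cup U$. Let $K$ consist of the sets that have at most $k$ elements in $A$ and contain no $Y\cup U_Y$.

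To collapse $K$, go through the sets $Y$, and remove the faces $Y\cup\xi$ with $\xi\subsetneq U_Y$ in order of decreasing size. When its turn comes, $Y\cup\xi$ lies in the unique maximal face $Y\cup\xi\cup(U\sm U_Y)$. Then remove the remaining faces $D\subset A$ in order of decreasing size. Each lies in the unique maximal face $D\cup U$. All the chosen faces have size at most $d$.

Deleting $t$ elements from $V$ leaves either more than $k$ elements of $A$ or a whole set $Y\cup U_Y$. So $V\notin\T_t(K)$. If $v\in U_Y$, then deleting $A\sm Y$ from $V-v$ leaves a face. If $v\in A$, then $V-v$ becomes a face once we delete $t$ more elements of $A$ (when $k\ge1$), or $A-v$ and one element of $U$ (when $k=0$).
\end{proof}

It follows that $\lambda(d,t)\ge g(d,t)$. By the theorem of Montejano and Oliveros, it also follows that $g(d,t)\le\eta(d+1,t+1)-1$.

\begin{proof}[Proof of Theorem~\ref{thm:t1}]
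For $t=1$, the family $\cA$ in Lemma~\ref{lem:cech} consists of the singletons of $A$, and $\cP_\cA=\cB(K,A)$. Write $a=|A|=|\cA|$. By Corollary~\ref{cor:boundary},
\[
|A|+|\cA|-1+\ell\ind{\cP_\cA}\le 2a-1+a(d+1-a)=a(d+3-a)-1\le\left\lfloor\frac{(d+3)^2}{4}\right\rfloor-1 .
\]
The right-hand side also exceeds $d\ge L(K)$, so Lemma~\ref{lem:cech} gives the upper bound. Proposition~\ref{prop:lower} with $k=\lfloor (d+1)/2\rfloor$ shows that it is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Only the upper bounds remain. Write $g=g(d,t)$.

Since $g\ge\binom{t+d}{d}\ge\binom{t+2}{2}$, Theorem~\ref{thm:main}(ii) gives
\[
\frac{\lambda(d,t)}{g}\le1+\frac{d}{t+1}+\frac{d}{d+t}+\frac{4(t-1)}{(t+1)(t+2)} .
\]
This is at most $1+4d/(t+1)$. For $t\ge d$ it is less than $3$, as each of the last two terms is then at most $1/2$.

The number $(d+1-k)\binom{j+k}{j}$ counts the $(j+1)$-subsets of a $(d+j+1)$-set that meet a given subset of size $d+1-k$ in exactly one element. Choose that subset at random, including each element with probability $1/(j+1)$. A fixed $(j+1)$-set is then counted with probability $(j/(j+1))^j\ge e^{-1}$. Hence
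\[
e^{-1}\binom{d+j+1}{j+1}\le g(d,j)\le\binom{d+j+1}{j+1}.
\]
Since $g(d,0)=d+1$, Theorem~\ref{thm:main}(i) yields
\[
\lambda(d,t)<g+\sum_{j=0}^{t-1}\binom{d+j+1}{j+1}<g+\binom{d+t+1}{t}\le\Bigl(1+\frac{e(t+1)}{d+1}\Bigr)g .
\]
This proves the estimate with $1+4(t+1)/d$.

It remains to show that $\lambda(d,t)<3g$ for $t<d$. Let $2\le j\le t$, and put $f(k)=(d+1-k)\binom{j-1+k}{j-1}$. For $1\le k\le j$,
\[
\frac{f(k)}{f(k-1)}=\frac{d+1-k}{d+2-k}\cdot\frac{j-1+k}{k}\ge\frac23\cdot\frac32=1.
\]
So $f$ attains its maximum at some $k\ge j$, and therefore $g(d,j)\ge\frac{j+k}{j}\,g(d,j-1)\ge2g(d,j-1)$. As $d<g(d,1)$, Theorem~\ref{thm:main}(i) gives $\lambda(d,t)<2g$.
\end{proof}

The examples of Proposition~\ref{prop:lower} are extremal for $d=1$ and for $t=1$. We do not know whether they are extremal for all $d$ and $t$. If they are, then Conjecture~\ref{conj} follows.

\section{Tolerance in the colorful Helly theorem}\label{sec:colorful}

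Take $\F=\mathbb R$. Kalai and Meshulam \cite[Theorem 1.6]{KM05} proved the following. If a complex $X$ on $V$ contains all independent sets of a matroid on $V$, then it has a face whose complement has rank at most $L(X)$. As in \cite{KL}, a bound on the Leray number of a tolerance complex therefore gives a colorful theorem.

\begin{corollary}
Let $d\ge2$. Put $n=\lfloor (d+3)^2/4\rfloor$ if $t=1$, and $n=3g(d,t)$ if $t\ge2$. Let $\mathcal F_1,\dots,\mathcal F_n$ be non-empty finite families of convex sets in $\mathbb R^d$. Suppose that every choice of one member from each family has a point in common with tolerance $t$. Then some $\mathcal F_i$ has a point in common with tolerance $t$.
\end{corollary}

\begin{proof}
Let $K$ be the nerve of the disjoint union of the families. The complex $\T_t(K)$ contains the partition matroid whose parts are the $\mathcal F_i$. By Theorem~\ref{thm:t1} and Corollary~\ref{cor:main}, $L(\T_t(K))<n$. So the complement of some face of $\T_t(K)$ meets fewer than $n$ parts, and that face contains a whole family $\mathcal F_i$.
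\end{proof}

For $t=1$, the results of \cite{KL} require $(d+1)^2$ families in general, and six families in the plane.

\end{document}
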